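\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Primitive sets of large numbers]{Primitive sets of large numbers:\\ Erd\H{o}s Problem \#1196 without an error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexeev, Barreto, Li, Lichtman, Price, Shah, Tang and Tao proved that a primitive set $A\subset[x,\infty)$ satisfies $\sum_{a\in A}1/(a\log a)\le 1+O(1/\log x)$. We show that the error term can be deleted: the sum is strictly less than $1$ once $x\ge 2^{29}$. The constant $1$ is optimal for every such $x$.

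We also give two sharp refinements for large $x$. The bound survives adding $\kappa\log\log a/(a\log^2a)$ to each term if $\kappa<\log 4$, and fails if $\kappa>\log 4$. Moreover, Erd\H{o}s sums obey an exact LYM inequality, with equality only for the sets of $k$-almost primes.
\end{abstract}
\maketitle

\section{Introduction}

When ordered by divisibility, the natural numbers split into the layers
$$\N_k\coloneqq\{n:\Omega(n)=k\},\qquad k\ge0,$$
where $\Omega$ counts prime factors with multiplicity. The antichains of this order are called \emph{primitive} sets, and each layer is an example. The \emph{Erd\H{o}s sum} of a set $A$ of integers greater than $1$ is
$$f(A)\coloneqq\sum_{a\in A}\nu_0(a),\qquad \nu_0(a)\coloneqq\frac1{a\log a},$$
and we abbreviate $f_k\coloneqq f(\N_k)$. Erd\H{o}s \cite{erdos35} showed that $f$ is bounded on primitive sets, and Lichtman \cite{Lichtman} that its maximum is $f_1$.

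Erd\H{o}s, S\'ark\"ozy and Szemer\'edi \cite{ess}, \cite[Problem \#1196]{bloom} conjectured that $f(A)\le1+o(1)$ for primitive $A\subset[x,\infty)$ as $x\to\infty$. Alexeev, Barreto, Li, Lichtman, Price, Shah, Tang and Tao \cite[Theorem 1.1]{chains} proved this in the form $f(A)\le1+O(1/\log x)$. The best earlier bound known to us is Sothanaphan's refinement
$$f(A)\le 1+\frac{\gamma}{\log x}+O\Big(\frac1{\log^2x}\Big).$$
It is reported in \cite[Remark 4.1]{chains}, where a smaller error term is conjectured, with the caveat that a proof might need the Riemann hypothesis. As for lower bounds, Lichtman \cite{Lalmost} showed that $f_k\to1$, and Gorodetsky, Lichtman and Wong \cite{glw} that
\begin{equation}\label{glw}
f_k=1-\Big(\frac{d\log2}{4}+o(1)\Big)\frac{k^2}{2^k},\qquad d\coloneqq\frac14\prod_{p>2}\Big(1-\frac2p\Big)^{-1}\Big(1-\frac1p\Big)^2 .
\end{equation}

Our main result, proved in Section \ref{main-sec}, removes the error term unconditionally.

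\begin{theorem}[\#1196 without an error term]\label{main}
Let $x\ge2^{29}$, and let $A\subset[x,\infty)$ be primitive. Then
$$f(A)<1.$$
If moreover $k\ge1$ and $\Omega(a)\le k$ for all $a\in A$, then $f(A)\le f(\N_k\cap[x,\infty))$, with equality only for $A=\N_k\cap[x,\infty)$.
\end{theorem}

Since $\min\N_k=2^k$ and $f_k\to1$, it follows that
$$\sup\{f(A):A\subset[x,\infty)\text{ primitive}\}=1\qquad\text{for every }x\ge2^{29},$$
and that the supremum is not attained. Some threshold is necessary, because $\N_3\subset[8,\infty)$ and $f_3=1.0308\ldots$ \cite{Lalmost}. We do not determine the least one.

The second assertion says that the \emph{highest} available layer is extremal. This is opposite to the conjecture of Banks and Martin \cite{banks-martin}, proved for odd integers in \cite[Theorem 1.3]{chains}, in which the lowest available layer is extremal. The special case $f_k<f_{k+1}$ was known for large $k$ \cite{glw}, and Padhi \cite{padhi} has proved it for all $k\ge6$ using interval arithmetic.

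Theorem \ref{main} leaves room to enlarge the weight $\nu_0$. In Section \ref{second-sec} we find the sharp secondary term.

\begin{theorem}[Secondary term]\label{second}
If $\kappa<\log4$ and $x$ is sufficiently large depending on $\kappa$, then every primitive $A\subset[x,\infty)$ satisfies
\begin{equation}\label{second-eq}
\sum_{a\in A}\frac1{a\log a}\Big(1+\kappa\,\frac{\log\log a}{\log a}\Big)<1 .
\end{equation}
If $\kappa>\log4$, then \eqref{second-eq} fails for $A=\N_k$ for all large $k$.
\end{theorem}

Finally, in Section \ref{lym-sec} we prove an inequality that is exact on every high layer at once.

\begin{theorem}[LYM inequality for Erd\H{o}s sums]\label{lym}
There is an absolute constant $x_0$ such that every primitive $A\subset[x_0,\infty)$ satisfies
\begin{equation}\label{lym-eq}
\sum_{k\ge1}\frac{f(A\cap\N_k)}{f(\N_k)}\le1 .
\end{equation}
Equality holds if and only if $A=\N_k$ for some $k$.
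\end{theorem}

\subsection{Methods of proof}

Theorems \ref{main} and \ref{second} use the Markov chain method of \cite{chains}. Under the von Mangoldt chain of that paper, the $\nu_0$-mass arriving at $n$ from above falls short of $\nu_0(n)$ by an amount of order $1/(n\log^2n)$. These deficits sum to order $1/\log x$ over $n\geq x$. We construct a chain for which every large $n$ has a surplus instead. As in \cite[\S6]{chains}, it removes one prime at a time. The new ingredient is a bias towards removing the prime $2$, which passes the deficit at $n$ on to integers with one more factor of $2$. Integers divisible by a high power of $2$ have a natural surplus, which absorbs it. The exceptional role of $2$ for the totals $f_k$ was identified in \cite{glw}.

For Theorem \ref{lym} we write $\nu_0(n)=\int_1^\infty n^{-s}\dd s$, as in \cite{Lalmost,glw}. For each fixed $s$, consecutive layers can be compared by the product theorem of Harper \cite{harper} and Hsieh--Kleitman \cite{hk}. We link different values of $s$ by a differential inequality.

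\subsection{Notation}

The letter $p$ always denotes a prime, $v_p(n)$ is the exponent of $p$ in $n$, and $\lg$ is the logarithm to base $2$. For a set $\Q$ of primes, $\N_k(\Q)$ consists of the elements of $\N_k$ with all prime factors in $\Q$, and $\Omega_\Q\coloneqq\sum_{p\in\Q}v_p$. We put $\N_{\le k}\coloneqq\bigcup_{i\le k}\N_i$, and $\nu(S)\coloneqq\sum_{n\in S}\nu(n)$ for a weight $\nu$. For random variables, $X\preceq Y$ means that $\PP(X\ge j)\le\PP(Y\ge j)$ for all $j$. Implied constants are absolute unless we say otherwise.

\section{Shadows and downward Markov chains}

\subsection{Shadows}

The \emph{upper shadow} of $S\subset\N_k$ is
$$\nabla S\coloneqq\{np:n\in S,\ p\text{ prime}\}\subset\N_{k+1}.$$
The following lemma is a weighted form of Sperner's pushing argument \cite{sperner}.

\begin{lemma}[Pushing up]\label{push}
Let $x\ge2$, and let $\nu$ be a positive weight on the integers $n\ge x$, with finite mass on each layer. Suppose that $\nu(\nabla S)\ge\nu(S)$ whenever $S\subset[x,\infty)$ lies in a single layer. Let $A\subset[x,\infty)$ be primitive and non-empty, let $\N_i$ be the lowest layer meeting $A$, and put $A_*\coloneqq A\cap\N_i$. Then for all $k>i$,
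$$\nu(A\cap\N_{\le k})+\big(\nu(\nabla A_*)-\nu(A_*)\big)\le\nu(\N_k\cap[x,\infty)).$$
\end{lemma}

\begin{proof}
Let $U_j$ be the set of $n\in\N_j$ that are divisible by an element of $A$. Then $U_i=A_*$, and by primitivity $U_{j+1}$ is the disjoint union of $\nabla U_j$ and $A\cap\N_{j+1}$. Hence
$$\nu(U_k)=\nu(A\cap\N_{\le k})+\sum_{i\le j<k}\big(\nu(\nabla U_j)-\nu(U_j)\big).$$
All terms of the last sum are non-negative, and $U_k\subset\N_k\cap[x,\infty)$.
\end{proof}

\subsection{Super-invariant weights}

We reverse the sub-invariance condition of \cite{chains}.

\begin{definition}
A \emph{prime-step chain} on $[x,\infty)$ assigns to each integer $n\ge x$ non-negative numbers $P(n\searrow n/p)$, for $p\mid n$, with sum $1$. The \emph{inflow} of a weight $\nu$ at $n$ is
$$I(n)\coloneqq\sum_p\nu(np)P(np\searrow n).$$
We call $\nu$ \emph{strictly super-invariant} if $I(n)>\nu(n)$ for all $n\ge x$.
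\end{definition}

If such a weight has finite mass on each layer, then
\begin{equation}\label{expand}
\nu(\nabla S)\ge\sum_{n\in S}I(n)>\nu(S)\qquad\text{for all non-empty }S\subset\N_k\cap[x,\infty).
\end{equation}
Letting $k\to\infty$ in Lemma \ref{push}, we conclude that
\begin{equation}\label{limit}
\nu(A)<\lim_{k\to\infty}\nu(\N_k)
\end{equation}
for every primitive $A\subset[x,\infty)$, provided that the limit exists in $(0,\infty)$.

\begin{example}[Biased chains]\label{biased}
Let $b_0,b_1,\dots$ be functions on $[\lg x,\infty)$ with $b_0=0$ and $0\le b_j(y)\le y$. For $n\ge x$, put $y=\lg n$ and $j=v_2(n)$, and define
$$P(n\searrow n/p)\coloneqq\frac{v_p(n)\lg p}{y}\Big(1-\frac{b_j(y)}y\Big)\quad(p>2),\qquad
P(n\searrow n/2)\coloneqq\frac{j+b_j(y)(1-j/y)}{y}.$$
The terms with $p>2$ sum to $(1-j/y)(1-b_j(y)/y)$. The remaining term is the complement of this quantity, and it vanishes for odd $n$. So this is a prime-step chain.
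\end{example}

\section{Preliminary estimates}

\subsection{The inflow of a biased chain}

\begin{lemma}\label{mertens}
For all $z\ge1$ we have $\sum_{2<p\le z}\frac{\lg p}{p}\ge\lg z-\frac83$.
\end{lemma}

\begin{proof}
As $\frac83\log2>1.848$, it suffices to bound $\log z-\sum_{2<p\le z}\frac{\log p}p$ by $1.848$. Rosser and Schoenfeld \cite[Theorem 6]{rs} showed that
$$\sum_{p\le z}\frac{\log p}p>\log z-1.3326-\frac1{2\log z}\qquad(z>1).$$
For $z\ge20$ this gives the bound $1.3326+0.3466+0.1670<1.848$. On the ranges $[1,5)$, $[5,11)$ and $[11,20)$, the sum over odd primes is at least $0$, $0.68$ and $1.18$, while $\log z$ is at most $1.61$, $2.40$ and $3$ respectively.
\end{proof}

\begin{lemma}[Inflow bound]\label{inflow}
Take the chain of Example \ref{biased} and a positive weight of the form $\nu(n)=w(\lg n)/n$. Suppose that each function
$$F_j(y)\coloneqq\frac{w(y)}y\Big(1-\frac{b_j(y)}y\Big)$$
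is non-increasing on $[\lg x,\infty)$. Then for $n\ge x$, with $t=\lg n$ and $j=v_2(n)$,
\begin{equation}\label{inflow-eq}
nI(n)\ge\int_{t+8/3}^\infty F_j(y)\dd y+\frac{w(t+1)}{2(t+1)}\Big(j+1+b_{j+1}(t+1)\Big(1-\frac{j+1}{t+1}\Big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
The second term is exactly the contribution of $p=2$. The odd primes contribute
$$\sum_{p>2}(v_p(n)+1)\frac{\lg p}pF_j(t+\lg p)\ge\sum_{p>2}\frac{\lg p}pF_j(t+\lg p).$$
If $F$ is the indicator function of an interval with left endpoint $t$, then Lemma \ref{mertens} gives $\sum_{p>2}\frac{\lg p}pF(t+\lg p)\ge\int_{t+8/3}^\infty F$. Now integrate over the level sets of $F_j$.
\end{proof}

\subsection{Dirichlet series of the layers}\label{dirichlet-sec}

This subsection is not needed for Theorem \ref{main}. From now on $u>0$ and $s=1+u$. Put
$$h_k(u)\coloneqq\sum_{n\in\N_k}n^{-s},\qquad\text{so that}\qquad f_k=\int_0^\infty h_k(u)\dd u\quad(k\ge1).$$
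Let $\pi_k$ be the probability measure $n^{-s}/h_k(u)$ on $\N_k$, with expectation $\E_k$ and covariance $\Cov_k$. A superscript $\Q$ denotes the same objects for $\N_k(\Q)$. Substituting $np$ for $n$ gives, for any non-negative function $g$,
\begin{equation}\label{shift}
h_k\,\E_k\big[v_p(n)g(n)\big]=h_{k-1}\,p^{-s}\,\E_{k-1}\big[(v_p(n)+1)g(np)\big],
\end{equation}
and likewise with superscripts $\Q$ when $p\in\Q$. We also define
$$Z(u)\coloneqq\prod_{p>2}\big(1-(2/p)^s\big)^{-1},\qquad \rho(u)\coloneqq-\frac{Z'(u)}{Z(u)}=\sum_{p>2}\frac{\log(p/2)}{(p/2)^s-1}.$$
Let $W_u$ be a sum of independent geometric random variables, one for each odd $p$, where the variable for $p$ is at least $j$ with probability $(2/p)^{js}$.

\begin{lemma}\label{layers}\
\begin{itemize}
\item[(i)] We have $h_k(u)=2^{-ks}Z(u)\PP(W_u\le k)$. Under $\pi_k$, the variable $k-v_2(n)$ has the law of $W_u$ conditioned on $W_u\le k$.
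\item[(ii)] We have $h_{k+1}\ge2^{-s}h_k$, and $\E_k(v_p+1)\le(1-(2/p)^s)^{-1}$ for odd $p$.
\item[(iii)] We have $Z(u)\sim du^{-2}$ as $u\to0$. Also $2^{-s}\rho(u)\le1/u+O(1)$ for $u\le1$, and $\rho(u)=2/u+O(\log(2+1/u))$ for all $u>0$.
\item[(iv)] For $u\le1$, the mean and variance of $W_u$ are $2\log(1/u)+O(1)$. For $k\ge2$ and $u\ge k^{-3}$, we have $\PP(W_u\ge k/2)\ll k^{-10}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), write $n=2^{k-\Omega(m)}m$ with $m$ odd and $\Omega(m)\le k$, so that $n^{-s}=2^{-ks}(2^{\Omega(m)}/m)^s$. The first claim of (ii) holds because $2n\in\N_{k+1}$ for $n\in\N_k$. It gives $\pi_k(p^j\mid n)=p^{-js}h_{k-j}/h_k\le(2/p)^{js}$ for $0\le j\le k$, and we sum over $j$.

For (iii), put $z=2^s$ and write
$$Z(u)=\zeta(s)^z(1-2^{-s})^z\prod_{p>2}(1-zp^{-s})^{-1}(1-p^{-s})^z .$$
The product converges uniformly for $0\le u\le1$, and $\zeta(s)^z\sim u^{-2}$ as $u\to0$. This gives the first claim. For $u\le1$ we have the standard estimates
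\begin{equation}\label{standard}
\sum_pp^{-s}=\log\frac1u+O(1),\qquad\sum_p\frac{\log p}{p^s}=\frac1u+O(1).
\end{equation}
They give $2^{-s}\rho(u)=1/u-(\log2)\log(1/u)+O(1)$ in this range. Since $\rho$ is positive and decreasing, the rest of (iii) follows.

In (iv), the mean and variance are both $\sum_{p>2}(2/p)^s+O(1)$, so \eqref{standard} applies. For $u\ge k^{-3}$ we have $\E(5/4)^{W_u}\le\exp\big(O(\sum_{p>2}(2/p)^s)\big)\le k^{O(1)}$, and Markov's inequality finishes the proof.
\end{proof}

A finite graded poset with positive weights is called \emph{normal} if every subset of a non-top layer has relative weight at most that of its upper shadow. The theorem of Harper \cite{harper} and Hsieh--Kleitman \cite{hk} states that if two normal posets have log-concave sequences of layer weights, then their product, with the product weight, is again normal with log-concave layer weights.

\begin{lemma}[Normalized matching for fixed $s$]\label{harper}
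If $\Q$ is a non-empty set of primes and $S\subset\N_k(\Q)$, then $\pi^\Q_{k+1}(\nabla S)\ge\pi_k^\Q(S)$. Consequently $\pi_k^\Q(U)$ is non-decreasing in $k$ for every set $U$ closed under taking multiples, and so is $\E_k^\Q v_p$.
\end{lemma}

\begin{proof}
For finite $\Q$, apply the product theorem to the chains $\{1,p,\dots,p^{k+1}\}$, $p\in\Q$, with weights $p^{-js}$. For infinite $\Q$, pass to the limit along finite subsets.
\end{proof}

\section{Removing the error term}\label{main-sec}

In this section we prove Theorem \ref{main}.

\subsection{Construction of the Markov chain}

We use Example \ref{biased} on $[2^{29},\infty)$ with constant functions $b_i$. We take $b_0=0$ and the values in the first row below; the other two rows are needed in the next proof.
$$
\begin{array}{c|cccccccc}
i&1&2&3&4&5&6&7&\ge8\\ \hline
b_i&4.5&8&10.6&12.6&14.1&15.1&15.6&15.6\\
i+b_i-b_{i-1}&5.5&5.5&5.6&6&6.5&7&7.5&i\\
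i+b_i(1-\frac i{30})-0.9\,b_{i-1}&5.35&5.41\ldots&5.34&5.38&5.41&5.39&5.37&0.48i+1.56
\end{array}
$$
Every entry in the last two rows exceeds $16/3$.

\begin{lemma}[Super-invariance]\label{super}
The weight $\nu_0$ is strictly super-invariant for this chain.
\end{lemma}

\begin{proof}
We may multiply $\nu_0$ by $\log2$, and so take $w(y)=1/y$ in Lemma \ref{inflow}. The function $F_j(y)=y^{-2}-b_jy^{-3}$ decreases for $y\ge\frac32b_j$, hence for $y\ge29$. Let $t=\lg n\ge29$, $y=t+1$ and $i=v_2(n)+1$. Then \eqref{inflow-eq} reads
$$nI(n)\ge\frac1{t+8/3}-\frac{b_{i-1}}{2(y+5/3)^2}+\frac{i+b_i(1-i/y)}{2y^2}.$$
Since $t(t+8/3)>y^2$, we have $\frac1{t+8/3}>\frac1t-\frac8{3y^2}$. So the required inequality $nI(n)>1/t$ follows from
\begin{equation}\label{check}
i+b_i\Big(1-\frac iy\Big)-b_{i-1}\Big(1+\frac5{3y}\Big)^{-2}\ge\frac{16}3 .
\end{equation}
The left-hand side is a concave function of $1/y\in[0,1/30]$, so we need only check the endpoints. At $1/y=0$ it is the second row of the table. At $1/y=1/30$ it is at least the third row, because $(18/19)^2<0.9$.
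\end{proof}

\subsection{Conclusion of the argument}

Lemma \ref{super}, \eqref{limit} and $f_k\to1$ give $f(A)<1$. Now let $A\subset\N_{\le k}$. If $A\subset\N_k$, the second assertion of the theorem is trivial. Otherwise $A$ meets a lower layer, and Lemma \ref{push} with \eqref{expand} gives $f(A)<f(\N_k\cap[x,\infty))$. This proves Theorem \ref{main}.

\section{The secondary term}\label{second-sec}

We now prove Theorem \ref{second}. In this section implied constants may depend on $\kappa$.

\subsection{Construction of the Markov chain}

We may assume that $0<\kappa<\log4$. Put
$$C\coloneqq\frac{\kappa}{\log2}<2,\qquad C'\coloneqq\frac{C+2}2,\qquad\epsilon\coloneqq\frac{2-C'}4,$$
and define
$$w(y)\coloneqq\frac1y+\frac{C\log y}{y^2},\qquad b_j(y)\coloneqq j\max(C'\log y-\epsilon j,\,0).$$
Note that $b_j(y)$ vanishes unless $j\ll\log y$. Thus $b_j(y)\ll\log^2y$ and, almost everywhere, $b_j'(y)\ll(\log y)/y$, uniformly in $j$. The logarithmic derivative of $F_j$ is therefore $-2/y+O(y^{-2}\log^2y)$. So Example \ref{biased} and Lemma \ref{inflow} apply when $x$ is large.

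\begin{lemma}[Super-invariance]\label{super2}
If $x$ is large enough, then $\nu(n)=w(\lg n)/n$ is strictly super-invariant for this chain.
\end{lemma}

\begin{proof}
Let $t=\lg n$ and $j=v_2(n)\le t$. We shall use
\begin{align}
b_j(y)&\le b_j(t)+C'j\log(y/t)\qquad(y\ge t),\label{b1}\\
b_{j+1}(t+1)&\ge b_j(t)+C'\log t-\epsilon(2j+1).\label{b2}
\end{align}
The first bound is immediate. If $\epsilon j\le C'\log t$, the right-hand side of \eqref{b2} equals $(j+1)(C'\log t-\epsilon(j+1))$, and otherwise it is negative. This proves the second.

We have $F_j(y)=y^{-2}+(C\log y-b_j(y)+O(1))y^{-3}$ and $\int_t^\infty y^{-3}\log(y/t)\dd y=1/(4t^2)$. Hence \eqref{b1} gives
$$\int_{t+8/3}^\infty F_j=\int_t^\infty F_j-O(t^{-2})\ge\frac1t+\frac{C\log t-b_j(t)-C'j/2-O(1)}{2t^2}.$$
Since $j\le t$ and $(j+1)b_{j+1}(t+1)\ll\log^3t$, the second term of \eqref{inflow-eq} is at least
$$\frac{j+b_{j+1}(t+1)-O(1)}{2t^2}.$$
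Add these bounds and apply \eqref{b2}. The coefficient of $j$ is $1-C'/2-2\epsilon=0$, so
$$nI(n)\ge\frac1t+\frac{(C+C')\log t-O(1)}{2t^2}.$$
As $C'>C$, this exceeds $w(t)$ for large $t$.
\end{proof}

\subsection{Conclusion of the argument}

Since $\lg n\ge k$ on $\N_k$, we have $\nu(\N_k)=(1+o(1))f_k\log2\to\log2$. Thus \eqref{limit} gives $\nu(A)<\log2$. Because $\log\log a<\log\lg a$, the summand in \eqref{second-eq} is at most $\nu(a)/\log2$. This proves \eqref{second-eq}.

For the converse, the substitution $u=r/\log n$ shows that
$$\int_0^1u\log(1/u)\,n^{-u}\dd u\sim\frac{\log\log n}{\log^2n}\qquad(n\to\infty).$$
Write $u=e^{-T}$. By Lemma \ref{layers}(i), (iii), (iv) and Chebyshev's inequality, $h_k(u)\sim d\,2^{-k}u^{-2}$ uniformly for $2\log k\le T\le k/2-k^{2/3}$. Therefore
\begin{align*}
\sum_{n\in\N_k}\frac{\log\log n}{n\log^2n}&=(1+o(1))\int_0^1u\log(1/u)h_k(u)\dd u\\
&\ge(1+o(1))\frac d{2^k}\int_{2\log k}^{k/2-k^{2/3}}T\dd T=\Big(\frac d8+o(1)\Big)\frac{k^2}{2^k}.
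\end{align*}
By \eqref{glw}, for $\kappa>0$ and $A=\N_k$ the left-hand side of \eqref{second-eq} is at least $1+\frac d8(\kappa-\log4+o(1))k^22^{-k}$. This exceeds $1$ for large $k$ if $\kappa>\log4$, which completes the proof of Theorem \ref{second}.

\section{The LYM inequality}\label{lym-sec}

We deduce Theorem \ref{lym} from the following comparison of consecutive layers. The deduction of LYM inequalities from such comparisons is classical \cite{kleitman}.

\begin{theorem}[Normalized matching for $\nu_0$]\label{nmp}
If $k$ is sufficiently large and $S\subset\N_{k-1}$, then
$$\frac{f(\nabla S)}{f_k}\ge\frac{f(S)}{f_{k-1}},$$
with equality only if $S=\emptyset$ or $S=\N_{k-1}$.
\end{theorem}

We keep the notation of Section \ref{dirichlet-sec}. Fix $k\ge2$ and $S\subset\N_{k-1}$, and put
$$\sigma(u)\coloneqq\pi_{k-1}(S),\qquad\tau(u)\coloneqq\pi_k(\nabla S),\qquad R(u)\coloneqq\frac{h_k(u)}{h_{k-1}(u)}.$$
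Lemma \ref{harper} gives $\tau\ge\sigma$. We first show that the gap $\tau-\sigma$ controls the derivative $\tau'$.

\subsection{A differential inequality}

\begin{lemma}\label{block}
For every set $\Q$ of odd primes, $-\Cov_{k-1}(1_S,\Omega_\Q)\le3k(\tau-\sigma)$.
\end{lemma}

\begin{proof}
We may assume $\Q\neq\emptyset$. Let $X$ and $Y$ have the laws of $\Omega_\Q$ under $\pi_{k-1}$ and $\pi_k$ respectively. Define a tilted variable $X'$ by
$$\PP(X'=i)\coloneqq\Big(1-\frac{i-\E X}{3k}\Big)\PP(X=i),\qquad 0\le i\le k-1 .$$
We claim that
\begin{equation}\label{sandwich}
Y-1\preceq X'\preceq Y .
\end{equation}

Assume this for the moment. Coupling $X'$ and $Y$ by quantiles gives $Y-X'\in\{0,1\}$. Let $\sigma_i\coloneqq\pi_{k-1}(S\mid\Omega_\Q=i)$ and $\tau_i\coloneqq\pi_k(\nabla S\mid\Omega_\Q=i)$. Conditioned on $\Omega_\Q=i$, the measure $\pi_{k-1}$ is the product of $\pi_i^\Q$ and $\pi_{k-1-i}^{\Q^c}$, where $\Q^c$ is the set of remaining primes. Applying Lemma \ref{harper} in one factor, with the other coordinate fixed, gives $\sigma_i\le\tau_i$ and $\sigma_i\le\tau_{i+1}$. Hence
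$$\tau=\E\tau_Y\ge\E\sigma_{X'}=\sigma-\frac1{3k}\Cov_{k-1}(1_S,\Omega_\Q),$$
as required.

It remains to prove \eqref{sandwich}. Applying Lemma \ref{harper} to the sets $\{\Omega_\Q\ge j\}$ and $\{\Omega_{\Q^c}\ge j\}$ gives $X\preceq Y\preceq X+1$. The tilt is decreasing in $i$, so $X'\preceq X\preceq Y$.

For the other inequality, put
$$\beta_i\coloneqq h^\Q_{i+1}/h_i^\Q,\qquad\xi_i\coloneqq(i+1)(3\beta_i/R-2),\qquad\mu\coloneqq\E X+1\le k .$$
The product structure gives $\PP(Y=i+1)=\PP(X=i)\beta_i/R$, and so
\begin{equation}\label{ximean}
\E\xi_X=3\E Y-2\mu\le\mu .
\end{equation}
Summing \eqref{shift} over $p\in\Q$ gives $(i+1)\beta_i=\sum_{p\in\Q}p^{-s}(1+\E_i^\Q v_p)$. Since $i=\sum_{p\in\Q}\E_i^\Q v_p$, we obtain
$$\xi_i=\frac3R\sum_{p\in\Q}p^{-s}-2-\sum_{p\in\Q}\Big(2-\frac{3p^{-s}}R\Big)\E_i^\Q v_p .$$
By Lemma \ref{layers}(ii), $p^{-s}/R\le(2/p)^s\le2/3$ for odd $p$. So Lemma \ref{harper} shows that $\xi_i$ is non-increasing in $i$.

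Write $z=i+1\in[1,k]$ and $q(z)\coloneqq z(k+\mu-z)/k$. Then
$$3\big(\PP(X'=i)-\PP(Y-1=i)\big)=\PP(X=i)\Delta_i,$$
where
\begin{equation}\label{Delta}
\Delta_i\coloneqq\frac{q(z)-\xi_i}z=(z-\xi_i)\Big(\frac1z-\frac1k\Big)+\frac{\mu-\xi_i}k .
\end{equation}
We must show that $\Sigma_j\coloneqq\sum_{i\ge j}\PP(X=i)\Delta_i\ge0$ for $0\le j\le k-1$. We have $\Sigma_0=3\PP(Y=0)\ge0$. Let $i_0$ be the least index with $\Delta_{i_0}\ge0$, and put $z_0=i_0+1$. For $j\le i_0$ we have $\Sigma_j\ge\Sigma_0\geq0$. For $j>i_0$ we use that $\xi_i\le\xi_{i_0}\le q(z_0)$ for all $i\ge i_0$, and distinguish two cases.

If $z_0\le\mu$, then $q(z_0)\le q(\mu)=q(k)$, since $q$ increases on $[0,\mu]$. By concavity, $q\ge q(z_0)$ on $[z_0,k]$. Thus $\Delta_i\ge0$ for all $i\ge i_0$, and $\Sigma_j\ge0$.

If $z_0>\mu$, then $q(z_0)\le z_0$, so $\xi_i\le z$ for all $i\ge i_0$. The second expression in \eqref{Delta} now gives
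$$\Sigma_j\ge\frac{\PP(X\ge j)}k\big(\mu-\E[\xi_X\mid X\ge j]\big).$$
This is non-negative by \eqref{ximean} and the monotonicity of $\xi_i$.
\end{proof}

\begin{lemma}[Differential inequality]\label{drift}
For all $u>0$,
$$h_k\tau'\le\Gamma\,h_{k-1}(\tau-\sigma),\qquad\text{where}\quad\Gamma(u)\coloneqq2^{-s}\Big(\rho(u)+\frac{3k}{es}\Big).$$
\end{lemma}

\begin{proof}
Let $G(n)\coloneqq\sum_pv_p(n)\log(p/2)$. On $\N_k$ this differs from $\log n$ by a constant, so $\tau'=-\Cov_k(1_{\nabla S},G)$. Put
$$\theta_p\coloneqq p^{-s}\log(p/2),\qquad H(n)\coloneqq\sum_p\theta_p(v_p(n)+1).$$
By \eqref{shift}, we have $R\,\E_kG=\E_{k-1}H$ and $R\,\E_k[1_{\nabla S}G]\ge\E_{k-1}[1_SH]$. Therefore
$$R\tau'\le(\tau-\sigma)\E_{k-1}H-\Cov_{k-1}(1_S,H).$$
Lemma \ref{layers}(ii) gives $\E_{k-1}H\le2^{-s}\rho(u)$. Next, $\theta_2=0$ and $0\le\theta_p\le\theta\coloneqq2^{-s}/(es)$, because $y^{-s}\log y\le1/(es)$ for $y\ge1$. Up to an additive constant, $H=\int_0^\theta\Omega_{\{p:\theta_p>r\}}\dd r$. So Lemma \ref{block} gives $-\Cov_{k-1}(1_S,H)\le3k\theta(\tau-\sigma)$.
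\end{proof}

\subsection{Comparing the masses of consecutive layers}

Put $\lambda\coloneqq f_k/f_{k-1}$ and
$$J(u)\coloneqq\int_0^u(h_k-\lambda h_{k-1})=\int_u^\infty(\lambda h_{k-1}-h_k).$$
By \eqref{glw}, for large $k$ we have $\lambda>1$ and
\begin{equation}\label{lambda}
\lambda-1\asymp k^22^{-k}.
\end{equation}

\begin{lemma}\label{flux}
If $k$ is sufficiently large, then $0\le J(u)<\lambda h_k(u)/\Gamma(u)$ for all $u>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{harper}, $(\log R)'=\E_{k-1}\log n-\E_k\log n\le0$. So $J'=h_{k-1}(R-\lambda)$ can change sign only from positive to negative. As $J$ vanishes at $0$ and $\infty$, it is non-negative. For the upper bound we treat three ranges. Let $\eta>0$ be a small absolute constant.

\emph{The range $u\ge k^{-3}$.} Put $\Phi(u)\coloneqq(2^s-1)2^{-ks}Z(u)$. By Lemma \ref{layers}(i), (iv) and \eqref{lambda}, throughout this range both $\lambda h_{k-1}-h_k$ and $(2^s-1)\lambda h_k$ equal $(1+O(k^{-10}))\Phi$. For $r\ge u$, Lemma \ref{layers}(iii) gives
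$$-\frac{\Phi'(r)}{\Phi(r)}=k\log2+\frac2r+O(\log k)\ge\frac{2+0.69ku}r .$$
Hence $\Phi(r)\le\Phi(u)(u/r)^{2+0.69ku}$, and integration yields
$$J(u)\le\big(1+O(k^{-10})\big)\frac{\Phi(u)}{1/u+0.69k}.$$
On the other hand, $1-2^{-s}\le\min(s/2,1)$ and $3/(2e)<0.552$, so
$$(2^s-1)\Gamma(u)\le\frac1u+\frac{3k}{2e}+O(\log k)\le\frac1u+0.56k.$$
Since $1/u\le k^3$, we conclude that
$$\frac{\Gamma J}{\lambda h_k}\le\big(1+O(k^{-10})\big)\frac{1/u+0.56k}{1/u+0.69k}\le\big(1+O(k^{-10})\big)\Big(1-\frac1{10k^2}\Big)<1 .$$

In the remaining two ranges $u\le1$, so Lemma \ref{layers}(iii) gives $\Gamma\le1/u+k$. Put $D(u)\coloneqq-uh_k'(u)-\lambda h_{k-1}(u)$. Since $h_k\le h_1^k$, the function $uh_k(u)$ vanishes at $0$ and $\infty$. Integration by parts gives
\begin{equation}\label{parts}
J(u)=uh_k(u)+\int_0^uD=uh_k(u)-\int_u^\infty D .
\end{equation}
By \eqref{shift}, $-h_k'=h_{k-1}\sum_pp^{-s}(\log p)(1+\E_{k-1}v_p)$. With Lemma \ref{layers}(ii) and \eqref{standard}, this gives
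\begin{equation}\label{D}
\frac{D(u)}{h_{k-1}(u)}=u\Big(\frac{\log2}{2^s}\,\E_{k-1}v_2+O(1)\Big)-(\lambda-1)\qquad(u\le1).
\end{equation}

\emph{The range $u\le\eta k2^{-k}$.} We have $v_2\le k$. So if $\eta$ is small enough, then \eqref{lambda} and \eqref{D} give $D\le0$ and $ku<\lambda-1$ throughout this range. By \eqref{parts},
$$J\le uh_k<\frac{\lambda uh_k}{1+ku}\le\frac{\lambda h_k}{\Gamma}.$$

\emph{The range $\eta k2^{-k}\le u\le k^{-3}$.} By Lemma \ref{layers}(i), (iii), both $h_{k-1}(r)$ and $h_k(r)$ are $O(2^{-k}r^{-2})$ for $r\le1$, and $\int_1^\infty h_{k-1}\ll4^{-k}$. Thus \eqref{D} gives
$$D(r)\ge-O\big(2^{-k}r^{-1}+k^24^{-k}r^{-2}\big)\qquad(r\le1),$$
while $D\ge-\lambda h_{k-1}$ everywhere. So the negative part of $D$ contributes $O(k2^{-k})$ to $\int_u^\infty D$.

For $k^{-3}\le r\le k^{-2}$, Lemma \ref{layers} gives $h_{k-1}(r)\gg2^{-k}r^{-2}$ and $\E_{k-1}v_2\ge k/3$. Hence $D(r)\ge ck2^{-k}/r$ on this interval, for an absolute $c>0$. By \eqref{parts},
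$$J(u)\le uh_k(u)-(c\log k-O(1))k2^{-k}.$$
Finally, $\lambda h_k/\Gamma\ge(u-ku^2)h_k\ge uh_k-O(k2^{-k})$, which exceeds $J$ when $k$ is large.
\end{proof}

\subsection{Conclusion of the argument}

\begin{proof}[Proof of Theorem \ref{nmp}]
We have
$$f(\nabla S)-\lambda f(S)=\int_0^\infty(\tau h_k-\lambda\sigma h_{k-1})\dd u=\int_0^\infty\big(\tau J'+\lambda h_{k-1}(\tau-\sigma)\big)\dd u .$$
Integrate $\tau J'$ by parts on $[\delta,1/\delta]$, apply Lemma \ref{drift} together with $J\ge0$, and let $\delta\to0$. The boundary terms tend to zero, so
$$f(\nabla S)-\lambda f(S)\ge\int_0^\infty\Big(\lambda-\frac{\Gamma J}{h_k}\Big)h_{k-1}(\tau-\sigma)\dd u .$$
By Lemma \ref{flux} the right-hand side is non-negative, and it vanishes only if $\tau=\sigma$ for all $u$.

Suppose that this happens, and let $\Q\supset\{2,3\}$ be a finite set of primes. For a subset $T$ of a layer $\N_i$, define the polynomial $P_T\coloneqq\sum_{n\in T\cap\N_i(\Q)}\prod_{p\in\Q}x_p^{v_p(n)}$. Uniqueness of Dirichlet coefficients turns $\tau=\sigma$ into
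$$P_{\N_{k-1}}P_{\nabla S}=P_{\N_k}P_S .$$
The polynomials $P_{\N_{k-1}}$ and $P_{\N_k}$ are coprime. Indeed, a common factor is homogeneous, and it stays non-zero when all variables other than $x_2,x_3$ are set to zero. It then divides both $P_{\N_k}-x_2P_{\N_{k-1}}=x_3^k$ and $P_{\N_k}-x_3P_{\N_{k-1}}=x_2^k$, so it has degree zero.

Hence $P_{\N_{k-1}}$ divides $P_S$. Comparing degrees, $S\cap\N_{k-1}(\Q)$ is either empty or all of $\N_{k-1}(\Q)$. As $\Q$ was arbitrary, $S$ is empty or equal to $\N_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lym}]
Let $\nu(n)\coloneqq\nu_0(n)/f_{\Omega(n)}$, so that each layer has mass $1$ and the left-hand side of \eqref{lym-eq} is $\nu(A)$. Suppose that Theorem \ref{nmp} holds for $k>k_0$. Let $2\le k\le k_0$, and let $S\subset\N_{k-1}\cap[x_0,\infty)$ be non-empty. An element of $\nabla S$ has at most $k$ representations as $np$, so
$$f(\nabla S)\ge\frac1k\sum_{n\in S}\sum_{p\le x_0}\frac1{np\log(n^2)}=\frac{f(S)}{2k}\sum_{p\le x_0}\frac1p>\frac{f_k}{f_{k-1}}f(S),$$
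provided that $x_0$ is large enough.

Thus $\nu(\nabla S)\ge\nu(S)$ for every $S\subset[x_0,\infty)$ lying in a single layer, with equality only if $S$ is empty or the whole layer. For non-empty primitive $A\subset[x_0,\infty)$, Lemma \ref{push} now gives
$$\nu(A)+\big(\nu(\nabla A_*)-\nu(A_*)\big)\le1 .$$
This proves \eqref{lym-eq}. In the case of equality $A_*$ is a whole layer, and then $A=A_*$ because layers are maximal primitive sets. Conversely, a layer clearly gives equality.
\end{proof}

\section{Discussion}

\subsection{The role of the prime \texorpdfstring{$2$}{2}}

Theorem \ref{main} has no analogue for odd integers. A primitive set of odd integers in $[x,\infty)$ has Erd\H{o}s sum at most $\frac12+O(1/\log x)$ \cite[Remark 4.3]{chains}. That error term cannot be deleted for any $x$, since the odd elements of $\N_k$ have Erd\H{o}s sum greater than $\frac12$ for all large $k$ \cite{glw}.

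\subsection{Further questions}

The least integer $x$ for which every primitive $A\subset[x,\infty)$ has $f(A)<1$ lies between $9$ and $2^{29}$. Is it $9$? Any proof would have little room, since $f_4=0.9973\ldots$ \cite{Lalmost}. We have not computed the thresholds in Theorems \ref{second} and \ref{lym}, and we do not know whether \eqref{lym-eq} holds for every primitive set of integers greater than $1$.

\end{document}
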